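\documentclass[11pt]{article}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\fMe}{\mathfrak{M}_1}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\supp}{supp}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[proposition]{Example}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}

\title{The maximum principle and the gap between\\ Chebyshev constant and transfinite diameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Farkas and Nagy showed that, for a symmetric kernel with the maximum principle, the Chebyshev constant and the transfinite diameter of every compact set agree. They proved the converse for finite continuous kernels. We prove the converse for all symmetric lower semicontinuous kernels, in a quantitative form. If $0\le k\le1$ and the two quantities never differ by more than $\eps$, then the maximum principle holds up to an error $\max\{2\eps,\sqrt\eps\}$. The exponent and both constants are optimal. For kernels that are infinite on the diagonal, symmetry on measures of finite energy turns out to be necessary as well. We also determine the symmetric kernels for which transfinite diameter, Chebyshev constant and energy agree on all sets, compact or not.
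\end{abstract}

\noindent{\small 2020 Math.\ Subj.\ Class.: 31C15; 31D05, 28A12.}

\section{Introduction}

By the theorem of Fekete and Szeg\H o, the transfinite diameter, the Chebyshev constant and the logarithmic capacity of a compact plane set are equal. All three notions have counterparts in the linear potential theory of Choquet \cite{Ch}, Fuglede \cite{Fu60} and Ohtsuka \cite{Oh61}, where the data are a locally compact space $X$ and a lower semicontinuous kernel $k$. There the transfinite diameter $D(K)$ of a compact set is still equal to its Wiener energy $w(K)$, but the Chebyshev constant $M(K)$ may be larger.

Farkas and Nagy \cite[Theorem 11]{FN} proved that
\begin{equation}\label{eq:FS}
D(K)=M(K)=w(K)\qquad\text{for all compact }K\subset X
\end{equation}
if $k$ is symmetric and satisfies Frostman's maximum principle. They also showed that \eqref{eq:FS} implies the maximum principle when $k$ is symmetric, finite and continuous \cite[Theorem 18]{FN}. Their argument passes through finite sets. It cannot reach the logarithmic, Riesz or Green kernels, for which every finite set has infinite energy.

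Several other works are relevant here. Ohtsuka \cite{Oh67} expressed the Chebyshev constant through potentials; see also Fuglede \cite{Fu65}, and Farkas and R\'ev\'esz \cite{FR}. For symmetric kernels that are continuous in the extended sense and finite off the diagonal, Ninomiya \cite{Ni57,Ni59} related the maximum principle to the equilibrium principle. The latter bounds the equilibrium potential of $K$ on the whole space, whereas \eqref{eq:FS} concerns its values on $K$. We borrow from him the use of the Gauss variational problem in the field of a point mass. Capacities and the maximum principle are also the subject of Yamasaki's paper \cite{Ya}. We have not been able to consult it, so an overlap with our qualitative statements is possible. Later developments include a nonlinear version of \eqref{eq:FS} by Horv\'ath \cite{Ho} and the study of Chebyshev configurations by Reznikov, Saff and Vlasiuk \cite{RSV}.

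\medskip
We improve the theorem of Farkas and Nagy in three ways.

First, for symmetric kernels \eqref{eq:FS} is equivalent to the maximum principle, with no continuity or finiteness assumption. This is the case $\eps=0$ of an inequality (Theorem \ref{thm:main}): if $k\ge0$ and $M(K)\le D(K)+\eps$ for all compact $K$, then
\[
\int\min\{k(x,y),L\}\dd\mu(x)\le \sup_{\supp\mu}U^\mu+\max\bigl\{2\eps,\sqrt{\eps L}\bigr\}
\]
for all compactly supported probability measures $\mu$, all $y\in X$ and all $L>0$. Here $U^\mu$ is the potential of $\mu$. Neither term of the maximum can be reduced by a constant factor, and the truncation cannot be omitted.

Second, the symmetry assumption is necessary too. If $k$ is infinite on the diagonal, or just satisfies $k(x,y)\le\min\{k(x,x),k(y,y)\}$, then \eqref{eq:FS} forces the mutual energy to be symmetric on measures of finite energy (Theorem \ref{thm:sym}). A question of similar flavour, namely how far capacities determine a Markov process, was studied by Fitzsimmons \cite{Fi}.

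Third, we find the exact condition under which \eqref{eq:FS} extends to arbitrary sets (Theorem \ref{thm:sumall}). This also corrects \cite[Theorems 8 and 12]{FN}; see Example \ref{ex:finite}.

\medskip
We now fix the framework. Throughout, $X$ is a locally compact Hausdorff space and a \emph{kernel} is a lower semicontinuous (l.s.c.) function $k:X\times X\to[0,+\infty]$. Symmetry is assumed only where stated. Measures are positive Radon measures with compact support, $\|\mu\|$ is the total mass, and $\fMe(H)$ is the set of probability measures with support in $H$. Sets are non-empty unless stated otherwise, and $0\cdot\infty=0$. The \emph{potential}, the \emph{mutual energy} and the \emph{energy} are
\[
U^\mu(y):=\int k(x,y)\dd\mu(x),\qquad W(\mu,\nu):=\int U^\mu\dd\nu,\qquad W(\mu):=W(\mu,\mu).
\]
Thus $W(\delta_x,\delta_y)=k(x,y)$. We put
\[
U(\mu):=\sup_XU^\mu,\qquad V(\mu):=\sup_{\supp\mu}U^\mu,\qquad w(H):=\inf_{\mu\in\fMe(H)}W(\mu).
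\]
The \emph{maximum principle} says that $U(\mu)=V(\mu)$ for all $\mu\in\fMe(X)$.

The following facts from \cite{Fu60} will be used freely. The integral of a non-negative l.s.c.\ function is the supremum of the integrals of its continuous minorants, and Fubini's theorem holds for such functions. Potentials are l.s.c. For compact $K$ the set $\fMe(K)$ is weak$^*$-compact, and $\mu\mapsto U^\mu(y)$ and $\mu\mapsto W(\mu)$ are l.s.c.\ on it. In particular $w(K)$ is attained.

\begin{definition}
For $H\subset X$ let
\[
D_n(H):=\inf_{x_1,\dots,x_n\in H}\frac1{n(n-1)}\sum_{i\ne j}k(x_i,x_j),\qquad
M_n(H):=\sup_{y_1,\dots,y_n\in H}\ \inf_{x\in H}\frac1n\sum_{j=1}^nk(x,y_j),
\]
where points may be repeated. Both sequences converge to their suprema. These are the \emph{transfinite diameter} $D(H)$ and the \emph{Chebyshev constant} $M(H)$.
\end{definition}

For the convergence see \cite[Propositions 1 and 2]{FN}; symmetry plays no role there. For every kernel one has
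\begin{equation}\label{eq:Dw}
D(H)\le w(H)\quad\text{for all }H,\qquad D(K)=w(K)\quad\text{for compact }K;
\end{equation}
see \cite{Ch} and \cite[Theorem 4 and Corollary 6]{FN}.

\begin{definition}
The kernel $k$ is \emph{essentially symmetric} if $W(\sigma,\tau)=W(\tau,\sigma)$ whenever $\sigma$ and $\tau$ have finite energy. The \emph{gap} and the \emph{defect} of $k$ are
\begin{align*}
\Gamma(k)&:=\inf\{\eps\ge0:\ M(K)\le D(K)+\eps\text{ for all compact }K\subset X\},\\
\Delta(k)&:=\inf\{d\ge0:\ U(\mu)\le V(\mu)+d\text{ for all }\mu\in\fMe(X)\},
\end{align*}
with $\inf\emptyset=+\infty$.
\end{definition}

So $\Delta(k)=0$ is the maximum principle, and by Lemma \ref{lem:dual} below $\Gamma(k)=0$ is the same as \eqref{eq:FS}. Our main task is to compare these two numbers.

\section{Chebyshev constant and potentials}

We begin with two classical tools. Proofs are included because we need them without pointwise symmetry. The first is the minimax description of $M$; see \cite{Oh67,Fu65,FR}.

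\begin{lemma}\label{lem:dual}
For every kernel and every compact set $K$,
\[
M(K)=\min_{\nu\in\fMe(K)}\ \sup_KU^\nu .
\]
In particular $M(K)\ge w(K)$.
\end{lemma}

\begin{proof}
For any set $H$, any $\nu\in\fMe(H)$ and any points $y_j$, integration with respect to $\nu$ gives
\begin{equation}\label{eq:easy}
\inf_{x\in H}\frac1n\sum_{j=1}^nk(x,y_j)\le\frac1n\sum_{j=1}^nU^\nu(y_j).
\end{equation}
Hence $M(K)\le\sup_KU^\nu$ for all $\nu\in\fMe(K)$. It remains to find $\nu$ with $U^\nu\le M(K)$ on $K$, and we may assume $M(K)<\infty$.

Take $y_1,\dots,y_m\in K$ and $h_i\in C(K)$ with $h_i\le k(\cdot,y_i)$. By the minimax theorem,
\[
\min_{\nu\in\fMe(K)}\max_i\int h_i\dd\nu=\max_p\min_{x\in K}\sum_ip_ih_i(x),
\]
where $p$ runs over the probability vectors. The inner minimum on the right is continuous in $p$. It is at most $M_n(K)\le M(K)$ if all $np_i$ are integers. So both sides are at most $M(K)$. Thus the closed sets $\{\nu\in\fMe(K):\int h\dd\nu\le M(K)\}$, where $h\in C(K)$ and $h\le k(\cdot,y)$ for some $y\in K$, have the finite intersection property. A common point $\nu$ is as required. Finally, $w(K)\le W(\nu)\le\sup_KU^\nu$.
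\end{proof}

The second tool is the Gauss variational problem; see \cite{Ni57,Oh61}.

\begin{lemma}\label{lem:gauss}
Let $k$ be essentially symmetric, let $S$ be compact with $w(S)<\infty$, and let $f\in C(S)$. Let $\lambda$ minimise $W(\lambda)-2\int f\dd\lambda$ over $\fMe(S)$, and put $\gamma:=W(\lambda)-\int f\dd\lambda$. Then
\begin{itemize}
\item[(a)] $W(\lambda,\sigma)\ge\int f\dd\sigma+\gamma$ for all $\sigma\in\fMe(S)$ of finite energy;
\item[(b)] $U^\lambda\le f+\gamma$ on $\supp\lambda$.
\end{itemize}
\end{lemma}

\begin{proof}
A minimiser exists by lower semicontinuity, and it has finite energy. In (a) we may assume that $W(\lambda,\sigma)=W(\sigma,\lambda)$ is finite. Then (a) says that the derivative of the functional along $(1-t)\lambda+t\sigma$ is non-negative at $t=0$.

Applying (a) to normalised restrictions of $\lambda$, we get $U^\lambda\ge f+\gamma$ $\lambda$-almost everywhere. Both sides have the same $\lambda$-integral, so they are equal $\lambda$-almost everywhere. The set $\{U^\lambda>f+\gamma\}$ is therefore $\lambda$-null. It is open in $S$, so it misses $\supp\lambda$.
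\end{proof}

The argument of \cite[Theorem 10]{FN} now gives one half of the comparison.

\begin{proposition}\label{prop:easy}
If $k$ is essentially symmetric, then $M(H)\le w(H)+\Delta(k)$ for every $H\subset X$. In particular $\Gamma(k)\le\Delta(k)$.
\end{proposition}

\begin{proof}
Let $K\subset H$ be compact with $w(K)<\infty$. Lemma \ref{lem:gauss} with $f=0$ gives $\lambda\in\fMe(K)$ with $V(\lambda)\le w(K)$. By \eqref{eq:easy}, $M(H)\le U(\lambda)\le w(K)+\Delta(k)$. Take the infimum over $K$, and use \eqref{eq:Dw} for the last assertion.
\end{proof}

\section{Chebyshev constant and the maximum principle}

For the other half we first record what two-point sets tell us.

\begin{lemma}\label{lem:two}
Let $k$ be essentially symmetric and $\Gamma(k)\le\eps<\infty$. Then $k(y,x)\le k(y,y)+2\eps$ for all $x,y\in X$.
\end{lemma}

\begin{proof}
We may assume $x\ne y$ and $k(y,y)<\infty$. Put $c:=w(\{x,y\})$, so that $c\le k(x,x)$ and $c\le k(y,y)$. By Lemma \ref{lem:dual}, some $\nu=p\delta_x+(1-p)\delta_y$ has $U^\nu\le c+\eps$ at both points. If $p=0$, then $k(y,x)\le c+\eps$. If $p>0$, then $k(x,x)<\infty$, so $k(x,y)=k(y,x)$ and
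\[
2c+2\eps\ge U^\nu(x)+U^\nu(y)=pk(x,x)+(1-p)k(y,y)+k(y,x)\ge c+k(y,x).
\]
In both cases $k(y,x)\le c+2\eps$.
\end{proof}

Suppose that the maximum principle fails at a point $y$ by an amount $d$. We shall find a probability measure $\lambda$ whose potential lies below $k(\cdot,y)-d$ on $\supp\lambda$, and use $\supp\lambda\cup\{y\}$ as a test set. The measure given by Lemma \ref{lem:dual} for this set may have an atom at $y$. Replacing that atom by a multiple of $\lambda$ lowers the potential on $\supp\lambda$, and this controls the size of the atom.

\begin{theorem}\label{thm:main}
Let $k$ be essentially symmetric and $\Gamma(k)\le\eps<\infty$. Then for all $\mu\in\fMe(X)$, $y\in X$ and $0<L<\infty$,
\begin{equation}\label{eq:main}
\int\min\{k(x,y),L\}\dd\mu(x)\le V(\mu)+\max\bigl\{2\eps,\sqrt{\eps L}\bigr\}.
\end{equation}
\end{theorem}

\begin{proof}
Suppose that \eqref{eq:main} fails, and put $S:=\supp\mu$. Then $y\notin S$ and $W(\mu)\le V(\mu)<\infty$. There is $f\in C(S)$ with $f\le\min\{k(\cdot,y),L\}$ and
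\begin{equation}\label{eq:d}
d:=\int f\dd\mu-V(\mu)>\max\bigl\{2\eps,\sqrt{\eps L}\bigr\}.
\end{equation}
Put $\theta:=\eps/d$, so that $0\le\theta<1/2$.

\emph{Step 1: the test set.} Take $\lambda$ and $\gamma$ from Lemma \ref{lem:gauss}. Since $W(\lambda,\mu)=W(\mu,\lambda)\le V(\mu)$, part (a) gives $\gamma\le-d$. By part (b), $U^\lambda+d\le f$ on $F:=\supp\lambda$. Consequently $W(\lambda)\le L-d$, and
\begin{equation}\label{eq:dom}
W(\sigma,\delta_y)\ge W(\lambda,\sigma)+d\|\sigma\|\qquad\text{for every measure $\sigma$ on $F$.}
\end{equation}
Let $K:=F\cup\{y\}$ and $c:=w(K)<\infty$. By Lemma \ref{lem:dual} and \eqref{eq:Dw}, there is $\nu\in\fMe(K)$ with
\begin{equation}\label{eq:nu}
U^\nu\le c+\eps\quad\text{on }K.
\end{equation}
Write $\nu=\rho+a\delta_y$, where $\rho$ is a measure on $F$ of mass $b:=1-a$, and put
\[
\tau:=\rho+a\lambda\in\fMe(F).
\]
By \eqref{eq:nu}, $W(\nu)$ and $W(\nu,\lambda)$ are finite. So $\rho$, $\lambda$ and $a\delta_y$ have finite energy, and their mutual energies are symmetric and finite. On the cone generated by $\rho$ and $\lambda$ consider the symmetric bilinear form
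\[
Q(\sigma,\sigma'):=W(\sigma,\sigma')-c\|\sigma\|\|\sigma'\|.
\]
By the definition of $c$, we have $Q(\sigma,\sigma)\ge0$ on this cone. Put
\[
\ell:=Q(\lambda,\lambda),\qquad s:=-Q(\tau,\lambda),\qquad e:=\eps-ad=d(\theta-a).
\]

\emph{Step 2: inequality \eqref{eq:nu} on $F$.} For $\sigma\in\{\rho,\lambda\}$, \eqref{eq:nu} and \eqref{eq:dom} give
\[
(c+\eps)\|\sigma\|\ge W(\nu,\sigma)=W(\rho,\sigma)+aW(\sigma,\delta_y)\ge W(\tau,\sigma)+ad\|\sigma\|.
\]
That is, $Q(\tau,\sigma)\le e\|\sigma\|$. Hence $0\le Q(\tau,\tau)\le e$, so that $a\le\theta$. Moreover,
\begin{equation}\label{eq:tt}
Q(\tau,\tau)=Q(\tau,\rho)-as\le be-as.
\end{equation}

\emph{Step 3: inequality \eqref{eq:nu} at $y$.} Lemma \ref{lem:two} gives $a(k(y,y)+2\eps)\ge aW(\delta_y,\lambda)=aW(\lambda,\delta_y)$. With \eqref{eq:dom} we obtain
\[
c+\eps\ge W(\rho,\delta_y)+ak(y,y)\ge W(\tau,\delta_y)-2\eps a\ge W(\lambda,\tau)+d-2\eps a.
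\]
Since $a\le\theta<1/2$, it follows that
\begin{equation}\label{eq:s}
s\ge s_0:=d(1-\theta-2\theta a)>0.
\end{equation}

\emph{Step 4: conclusion.} For all $t\ge0$,
\[
0\le Q(\tau+t\lambda,\tau+t\lambda)=Q(\tau,\tau)-2ts+t^2\ell.
\]
As $s>0$, this forces $\ell>0$ and $s^2\le\ell\,Q(\tau,\tau)$. By \eqref{eq:tt},
\begin{equation}\label{eq:l}
be-as>0\qquad\text{and}\qquad\ell\ge\frac{s^2}{be-as}.
\end{equation}
In particular $e>0$. For $\eps=0$ this is already a contradiction, so assume $\theta>0$.

Since $k\ge0$, we have $W(\tau,\lambda)\ge aW(\lambda)$. This reads $c-s\ge a(c+\ell)$, or equivalently $b(c+\ell)\ge s+\ell$. Using \eqref{eq:l} and then \eqref{eq:s}, we get
\begin{equation}\label{eq:L}
L-d\ge W(\lambda)=c+\ell\ge\frac1b\Bigl(s+\frac{s^2}{be-as}\Bigr)=\frac{s(e+s)}{be-as}\ge\frac{s_0(e+s_0)}{be-as_0}.
\end{equation}
Here
\[
s_0(e+s_0)=d^2(1-\theta-2\theta a)(1-a-2\theta a),\qquad be-as_0=d\bigl(\theta-2a+(1+2\theta)a^2\bigr),
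\]
and multiplying out shows that
\[
\theta s_0(e+s_0)-d(1-\theta)(be-as_0)=d^2a(1-2\theta)(1+\theta)(2-\theta-a-2\theta a).
\]
The right-hand side is non-negative, because $0\le a\le\theta<1/2$. So \eqref{eq:L} yields $L-d\ge d(1-\theta)/\theta$, that is, $L\ge d^2/\eps$. This contradicts \eqref{eq:d}.
\end{proof}

\section{Chebyshev constant and symmetry}

The quantities $D$ and $w$ depend only on the symmetric part of the kernel, while $M$ depends on the kernel itself. We show that they can agree on all compact sets only if the kernel is essentially symmetric, provided that
\begin{equation}\label{eq:R}
k(x,y)\le\min\{k(x,x),k(y,y)\}\qquad\text{for all }x,y\in X.
\end{equation}
This condition holds for every kernel that is infinite on the diagonal.

The identity \eqref{eq:FS} gives information only about extremal measures. The next lemma transfers such information to all measures of finite energy. Let $\cK$ be the family of compact sets $A$ with $w(A)<\infty$. Both $\cK$ and the words ``finite energy'' always refer to $k$.

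\begin{lemma}\label{lem:compare}
Let $k'$ be a second kernel, with mutual energy $W'$, and let a measure $\alpha_A\in\fMe(A)$ be given for each $A\in\cK$. Suppose that for all $x,y\in X$ and all real $t<k(x,y)$ there are open sets $G\ni x$ and $G'\ni y$ such that
\[
W'(\alpha_A,\alpha_B)\ge t\qquad\text{whenever }A,B\in\cK,\ A\subset G,\ B\subset G'.
\]
Then $W'(\sigma,\tau)\ge W(\sigma,\tau)$ for all $\sigma,\tau$ of finite energy.
\end{lemma}

\begin{proof}
Let $t,G,G'$ be as in the hypothesis. Suppose that $\sigma\in\fMe(G)$ and $\tau\in\fMe(G')$ have finite energy and $t':=W'(\sigma,\tau)<t$. The set
\[
B:=\{v\in\supp\tau:W'(\sigma,\delta_v)\le t'\}
\]
is compact and has positive $\tau$-measure. So $B\in\cK$, and $W'(\sigma,\alpha_B)\le t'$. In the same way, $A:=\{u\in\supp\sigma:W'(\delta_u,\alpha_B)\le t'\}$ belongs to $\cK$. Then $W'(\alpha_A,\alpha_B)\le t'$, a contradiction. By homogeneity and inner regularity we conclude that
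\begin{equation}\label{eq:cell}
W'(\sigma|_E,\tau|_{E'})\ge t\,\sigma(E)\tau(E')
\end{equation}
for all $\sigma,\tau$ of finite energy and all Borel sets $E\subset G$, $E'\subset G'$.

Now fix probability measures $\sigma,\tau$ of finite energy. Let $\eta>0$, and let $h\le k$ be continuous on $Z:=\supp\sigma\times\supp\tau$. For $(x,y)\in Z$ take $t:=h(x,y)-\eta$, and shrink the corresponding sets $G,G'$ so that $h\le t+2\eta$ on $Z\cap(G\times G')$. Finitely many such rectangles cover $Z$. Their sides generate finite Borel partitions of $\supp\sigma$ and $\supp\tau$, and each product of two cells lies in one of the rectangles. Summing \eqref{eq:cell} over these products gives $W'(\sigma,\tau)\ge\iint h\dd\sigma\dd\tau-2\eta$. Let $\eta\to0$ and take the supremum over $h$.
\end{proof}

\begin{lemma}\label{lem:half}
Assume \eqref{eq:FS} and \eqref{eq:R}. If $\sigma,\tau$ have finite energy and $W(\sigma,\tau)<\infty$, then $W(\tau,\sigma)\ge W(\sigma,\tau)$.
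\end{lemma}

\begin{proof}
It suffices to verify the hypothesis of Lemma \ref{lem:compare} for $k'(x,y):=\frac12(k(x,y)+k(y,x))$, with $\alpha_A$ any energy minimising measure on $A$.

Let $t<k(x,y)$. By \eqref{eq:R} there are open sets $G\ni x$, $G'\ni y$ with $k>t$ on $G\times G$, $G\times G'$ and $G'\times G'$. If $x=y$, take $G=G'$. Then $k'>t$ on $G\times G'$ and we are done. Otherwise take $G$ and $G'$ disjoint, and suppose that $W'(\alpha_A,\alpha_B)<t$ for some $A,B\in\cK$ with $A\subset G$, $B\subset G'$.

Since $w(A)\ge t$, the energy of $(1-r)\alpha_A+r\alpha_B$ is smaller than $w(A)$ for small $r>0$. The same holds with $A$ and $B$ exchanged. Therefore
\[
c:=w(A\cup B)<\min\{w(A),w(B)\}.
\]
By \eqref{eq:FS} and Lemma \ref{lem:dual} there is $\nu\in\fMe(A\cup B)$ with $U^\nu\le c$ on $A\cup B$. Then $W(\nu)=c$. So $\nu=p\alpha+q\beta$ with $\alpha\in\fMe(A)$, $\beta\in\fMe(B)$, $p,q>0$ and $p+q=1$. Also $U^\nu=c$ holds $\nu$-almost everywhere, whence
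\[
W(\nu,\alpha)=W(\nu,\beta)=c.
\]
The polynomial $r\mapsto W(r\alpha+(1-r)\beta)$ has finite coefficients and a local minimum at $r=p$. Thus $W(\alpha,\nu)+W(\nu,\alpha)=W(\beta,\nu)+W(\nu,\beta)$. It follows that $W(\alpha,\nu)=W(\beta,\nu)$, and the common value is $W(\nu)=c$. Hence $W(\alpha,\nu)=W(\nu,\alpha)$, which means $W(\alpha,\beta)=W(\beta,\alpha)$. As $W(\alpha,\beta)\ge t$, we arrive at
\[
c=W(\nu)\ge p^2w(A)+q^2w(B)+2pqt>W(p\alpha_A+q\alpha_B)\ge c,
\]
a contradiction.
\end{proof}

A second application of Lemma \ref{lem:compare} takes care of infinite mutual energies.

\begin{theorem}\label{thm:sym}
A kernel satisfying \eqref{eq:FS} and \eqref{eq:R} is essentially symmetric.
\end{theorem}

\begin{proof}
We first choose $\alpha_A\in\fMe(A)$ so that
\begin{equation}\label{eq:fin}
W(\alpha_A,\alpha_B)<\infty\qquad\text{for all }A,B\in\cK.
\end{equation}
Let $P:=\{x:k(x,x)=+\infty\}$, which may be empty. If $A$ contains a point $x\notin P$, put $\alpha_A:=\delta_x$. By \eqref{eq:R}, its mutual energy with any measure is finite, in either order.

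Suppose that $A\subset P$, and let $Y\subset P$ be finite. Measures of finite energy have no atoms in $P$, so $w(A\cup Y)=w(A)$. By \eqref{eq:FS} and Lemma \ref{lem:dual}, some $\nu\in\fMe(A\cup Y)$ has $U^\nu\le w(A)$ on $A\cup Y$. It has finite energy, so it lies in $\fMe(A)$. Thus the closed sets $\{\nu\in\fMe(A):U^\nu(y)\le w(A)\}$, $y\in P$, have the finite intersection property. Let $\alpha_A$ be a common point. Then $W(\alpha_A,\alpha_B)\le w(A)$ whenever $B\subset P$. This proves \eqref{eq:fin}. In particular each $\alpha_A$ has finite energy.

Given $t<k(x,y)$, choose open sets $G\ni x$, $G'\ni y$ with $k>t$ on $G\times G'$. For $A,B\in\cK$ with $A\subset G$, $B\subset G'$, Lemma \ref{lem:half} and \eqref{eq:fin} give $W(\alpha_B,\alpha_A)\ge W(\alpha_A,\alpha_B)\ge t$. So Lemma \ref{lem:compare} applies to $k'(x,y):=k(y,x)$. It yields $W(\tau,\sigma)\ge W(\sigma,\tau)$ for all $\sigma,\tau$ of finite energy. Exchanging $\sigma$ and $\tau$ gives equality.
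\end{proof}

\section{Transfinite diameter and energy of arbitrary sets}

Without compactness $D(H)$ can be smaller than $w(H)$, because systems of distinct points do not see the diagonal of the kernel. We determine exactly when this happens. Put
\[
P_T:=\{x\in X:k(x,x)>T\},
\]
and let $D(\emptyset):=+\infty$. Then $D(P_T)$ is a non-decreasing function of $T$.

\begin{theorem}\label{thm:Dw}
For any kernel, $D(H)=w(H)$ holds for all $H\subset X$ if and only if
\begin{equation}\label{eq:PT}
\lim_{T\to\infty}D(P_T)=+\infty.
\end{equation}
\end{theorem}

\begin{proof}
Assume \eqref{eq:PT}. By \eqref{eq:Dw} we only have to show $w(H)\le E$ when $E:=D(H)$ is finite. For each $n\ge2$ take $x_1,\dots,x_n\in H$ with $\sum_{i\ne j}k(x_i,x_j)\le n(n-1)(E+1/n)$. Fix $0<\eta<1$ and choose $T>0$ with $\eta^2D(P_T)>E$. Let $m_n$ be the number of indices $i$ with $x_i\in P_T$. If $m_n\ge2$, then
\[
m_n(m_n-1)D_{m_n}(P_T)\le n(n-1)(E+1/n).
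\]
By the choice of $T$, this forces $m_n<\eta n$ for large $n$. The normalised counting measure of the remaining points then shows that
\[
w(H)\le\frac{n(n-1)(E+1/n)+nT}{(1-\eta)^2n^2}.
\]
Let $n\to\infty$ and then $\eta\to0$.

Conversely, suppose that $D(P_T)\le E<\infty$ for all $T$. For $n\ge2$ put $T_n:=(E+2)n2^n$ and take $x_1,\dots,x_n\in P_{T_n}$ with $\sum_{i\ne j}k(x_i,x_j)\le n(n-1)(E+1)$. Let $H$ be the countable set of all these points. Then $D(H)\le E+1$ and $\sum_{x\in H}1/k(x,x)\le1/(E+2)$. If $\mu\in\fMe(H)$ has finite energy, the Cauchy--Schwarz inequality gives
\[
1=\Bigl(\sum_{x\in H}\mu(\{x\})\Bigr)^2\le\sum_{x\in H}k(x,x)\mu(\{x\})^2\sum_{x\in H}\frac1{k(x,x)}\le\frac{W(\mu)}{E+2}.
\]
Hence $w(H)\ge E+2>D(H)$.
\end{proof}

\section{Summary of the results. Examples}

We now combine the preceding sections, and then test the hypotheses and constants on examples.

\begin{theorem}\label{thm:sum}
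\begin{itemize}
\item[(a)] A symmetric kernel satisfies $D(K)=M(K)=w(K)$ for all compact sets $K$ if and only if it satisfies the maximum principle.
\item[(b)] Let $k$ be any kernel with \eqref{eq:R}, for instance one that is infinite on the diagonal. Then $D(K)=M(K)=w(K)$ for all compact sets $K$ if and only if $k$ is essentially symmetric and satisfies the maximum principle.
\end{itemize}
\end{theorem}

\begin{proof}
Let $k$ be essentially symmetric. If $\Delta(k)=0$, then $\Gamma(k)=0$ by Proposition \ref{prop:easy}. If $\Gamma(k)=0$, take $\eps=0$ in Theorem \ref{thm:main} and let $L\to\infty$. This gives $U^\mu(y)\le V(\mu)$ for all $\mu$ and $y$. So (a) holds, and (b) follows with Theorem \ref{thm:sym}.
\end{proof}

\begin{remark}
Theorem \ref{thm:sum} holds also for l.s.c.\ kernels with values in $\RR\cup\{+\infty\}$. Indeed, each property in it can be checked on the compact subspaces of $X$, where $k$ is bounded below, and is unaffected by adding a constant to $k$.

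Suppose that $k$ is continuous in the extended sense and that $w(G)<\infty$ for every non-empty open set $G$. Then essential symmetry is the same as symmetry. For if $k(x,y)<k(y,x)$, probability measures $\sigma,\tau$ of finite energy supported close enough to $x$ and $y$ have $W(\sigma,\tau)<W(\tau,\sigma)$.
\end{remark}

\begin{theorem}\label{thm:sumquant}
Let $k$ be a bounded symmetric kernel and $L:=\sup k-\inf k$. Then
\[
\Gamma(k)\le\Delta(k)\le\max\Bigl\{2\Gamma(k),\sqrt{L\,\Gamma(k)}\Bigr\}.
\]
\end{theorem}

\begin{proof}
The case $L=0$ is trivial. Otherwise apply Proposition \ref{prop:easy} and Theorem \ref{thm:main} to $k-\inf k$, which has the same gap and defect as $k$.
\end{proof}

\begin{theorem}\label{thm:sumall}
A symmetric kernel satisfies $D(H)=M(H)=w(H)$ for all $H\subset X$ if and only if it satisfies the maximum principle and \eqref{eq:PT}.
\end{theorem}

\begin{proof}
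Both conditions are necessary by Theorems \ref{thm:sum} and \ref{thm:Dw}. Conversely, they give $M(H)\le w(H)=D(H)$ by Proposition \ref{prop:easy} and Theorem \ref{thm:Dw}. The inequality $D(H)\le M(H)$ holds for all non-negative symmetric kernels and all sets \cite[Theorem 3]{FN}.
\end{proof}

The first two examples concern the constants in Theorem \ref{thm:sumquant}. Chebyshev constants of compact sets are computed with Lemma \ref{lem:dual}.

\begin{example}\label{ex:two}
On a two-point space consider the kernels with matrices
\[
\begin{pmatrix}0&\eps\\ \eps&\eps\end{pmatrix}\qquad\text{and}\qquad
\begin{pmatrix}L-2\eps&L\\ L&L-2\eps\end{pmatrix},\qquad 0<\eps\le L/2.
\]
The first has $w(X)=0$ and $M(X)=\eps$, and $\Gamma=\Delta=\eps$. The second has $w(X)=L-2\eps$ and $M(X)=L-\eps$, so $\Gamma=\eps$, while $\Delta=2\eps$.
\end{example}

\begin{example}\label{ex:three}
Let $0<t\le1/2$ and $L:=1-t+2t^2$. On $X=\{1,2,3\}$ take
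\[
k=\begin{pmatrix}1-t&0&L\\0&t&t\\L&t&1-t\end{pmatrix},\qquad \mu:=t\delta_1+(1-t)\delta_2 .
\]
Then $0\le k\le L$. On $\{1,2\}$ the measure $\mu$ minimises the energy and has constant potential, so $M=w=t-t^2$ there. On $\{2,3\}$ we have $M=w=t$. On $\{1,3\}$ we have $M-w=t^2$ by Example \ref{ex:two}. Moving all the mass at $3$ to $1$ never increases the energy, so $w(X)=t-t^2$. Also $M(X)\le U(\delta_2)=t$. Hence $\Gamma(k)=t^2$.

On the other hand, $U^\mu(3)-V(\mu)=tL$. So the kernel $k/L$ takes values in $[0,1]$, has gap $\eps=t^2/L$, and has defect at least $t=\sqrt{L\eps}$. As $t$ varies, $\eps$ takes every value in $(0,1/4]$. We always have $L\ge7/8$, and $L\to1$ as $t\to0$.
\end{example}

Let $\Phi(\eps)$ be the supremum of $\Delta(k)$ over all symmetric kernels with $0\le k\le1$ and $\Gamma(k)\le\eps$. Theorem \ref{thm:sumquant} and the two examples give
\[
\Phi(\eps)=\min\{2\eps,1\}\quad(\eps\ge\tfrac14),\qquad
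\sqrt{\tfrac78\,\eps}\le\Phi(\eps)\le\sqrt\eps\quad(\eps\le\tfrac14),\qquad
\lim_{\eps\to0}\frac{\Phi(\eps)}{\sqrt\eps}=1.
\]
We do not know the exact value of $\Phi(\eps)$ for $0<\eps<1/4$; the two bounds differ by less than seven per cent.

For unbounded kernels a small positive gap does not even guarantee that a potential which is bounded on the support of its measure is finite elsewhere. So the truncation in \eqref{eq:main} is needed.

\begin{example}
Given $\eps>0$, choose $0<t_1<t_2<\dots$ growing so fast that $\sum_{j>i}1/t_j\le\eps/t_i^2$ for all $i$. Let $X=\{x_1,x_2,\dots\}\cup\{x_\infty,y\}$ be the compact space in which $x_i\to x_\infty$ and all points other than $x_\infty$ are isolated. Put
\[
k(x_i,x_i)=k(x_i,y)=k(y,x_i)=t_i,\qquad k(y,y)=+\infty,
\]
and $k=0$ elsewhere. This is a symmetric l.s.c.\ kernel.

Let $K$ be compact. If $x_\infty\in K$, then $M(K)=w(K)=0$. If $K=\{y\}$, both are infinite. Otherwise let $i$ be the least index with $x_i\in K$. Then
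\[
M(K)\le U(\delta_{x_i})=t_i,\qquad w(K)\ge\Bigl(\sum_{j\ge i}\frac1{t_j}\Bigr)^{-1}\ge\frac{t_i}{1+\eps/t_i}\ge t_i-\eps.
\]
So $\Gamma(k)\le\eps$. But the measure $\mu=c\sum_it_i^{-1}\delta_{x_i}$, with $c$ chosen so that $\|\mu\|=1$, has $V(\mu)=c$ and $U^\mu(y)=+\infty$.
\end{example}

Next we show that \eqref{eq:R} cannot be dropped from Theorem \ref{thm:sum}(b).

\begin{example}
On $X=\{1,2\}$ let $k(1,1)=k(2,2)=1$, $k(1,2)=0$ and $k(2,1)=2$. Every probability measure has energy $1$, and $U^{\delta_1}\le1$. So \eqref{eq:FS} holds. However, $k$ is not essentially symmetric, and $\delta_2$ violates the maximum principle.
\end{example}

Condition \eqref{eq:PT} holds if $k$ is bounded on the diagonal. Our last example, a variant of \cite[Example 13]{FN}, shows that finiteness is not enough.

\begin{example}\label{ex:finite}
Let $X=\{0,1,2,\dots\}$ be discrete. Put $k(0,n)=k(n,0)=1$ for $n\ge0$, $k(n,n)=2^n$ for $n\ge1$, and $k=0$ elsewhere. For $\mu\in\fMe(X)$ with masses $\mu_n$, the Cauchy--Schwarz inequality gives
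\[
V(\mu)\ge W(\mu)=1-(1-\mu_0)^2+\sum_{n\ge1}2^n\mu_n^2\ge1.
\]
Off $\supp\mu$ we have $U^\mu\le1$, so the maximum principle holds. Using $\delta_0$ we find $w(X)=M(X)=1$. Systems of distinct positive integers give $D(X)=0$.
\end{example}

Thus in \cite[Theorems 8 and 12]{FN} the finiteness hypothesis has to be replaced by \eqref{eq:PT}. The discrepancy comes from the proof of \cite[Lemma 7]{FN}, where a point repeated $m$ times contributes $m(m-1)$ diagonal terms, not $m-1$. The results of \cite{FN} used in our proofs do not depend on that lemma.

\begin{thebibliography}{99}

\bibitem{Ch} G.~Choquet, Diam\`etre transfini et comparaison de diverses capacit\'es, \emph{S\'eminaire Brelot--Choquet--Deny. Th\'eorie du potentiel} 3 (1958/59).

\bibitem{FN} B.~Farkas and B.~Nagy, Transfinite diameter, Chebyshev constant and energy on locally compact spaces, \emph{Potential Anal.} 28 (2008), 241--260. Statements and numbering are quoted from arXiv:0704.0859.

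\bibitem{FR} B.~Farkas and Sz.~Gy.~R\'ev\'esz, Potential theoretic approach to rendezvous numbers, \emph{Monatsh. Math.} 148 (2006), 309--331.

\bibitem{Fi} P.~J.~Fitzsimmons, Markov processes with equal capacities, \emph{J. Theoret. Probab.} 12 (1999), 271--292.

\bibitem{Fu60} B.~Fuglede, On the theory of potentials in locally compact spaces, \emph{Acta Math.} 103 (1960), 139--215.

\bibitem{Fu65} B.~Fuglede, Le th\'eor\`eme du minimax et la th\'eorie fine du potentiel, \emph{Ann. Inst. Fourier} 15 (1965), 65--87.

\bibitem{Ho} \'A.~P.~Horv\'ath, $p$-transfinite diameter and $p$-Chebyshev constant in locally compact spaces, \emph{Ann. Acad. Sci. Fenn. Math.} 40 (2015), 851--874.

\bibitem{Ni57} N.~Ninomiya, \'Etude sur la th\'eorie du potentiel pris par rapport au noyau sym\'etrique, \emph{J. Inst. Polytech. Osaka City Univ. Ser. A} 8 (1957), 147--179.

\bibitem{Ni59} N.~Ninomiya, Sur le principe du maximum et le balayage, \emph{S\'eminaire Brelot--Choquet--Deny. Th\'eorie du potentiel} 3 (1958/59), exp.~8, 1--10.

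\bibitem{Oh61} M.~Ohtsuka, On potentials in locally compact spaces, \emph{J. Sci. Hiroshima Univ. Ser. A-I} 25 (1961), 135--352.

\bibitem{Oh67} M.~Ohtsuka, On various definitions of capacity and related notions, \emph{Nagoya Math. J.} 30 (1967), 121--127.

\bibitem{RSV} A.~Reznikov, E.~B.~Saff and O.~V.~Vlasiuk, A minimum principle for potentials with application to Chebyshev constants, arXiv:1607.07283.

\bibitem{Ya} M.~Yamasaki, Relations between capacities and maximum principle, \emph{J. Sci. Hiroshima Univ. Ser. A-I} 33 (1969), no.~1.

\end{thebibliography}

\end{document}
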